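\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{defin}[teor]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[teor]{Example}
\newtheorem{oss}[teor]{Remark}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\length}{\mathrm{length}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}

\title{Length functions as integrals of irreducible ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every length function on a countable ring is, apart from a singular summand, an integral of irreducible length functions, and that the representing measures are unique. Over a commutative ring each irreducible length function is concentrated at one prime; the theorem fails for uncountable rings. We determine the irreducible length functions on finitely generated algebras over an arbitrary Pr\"ufer domain, and all their length functions when every ideal of the base has finitely many minimal primes. We also show that no such list exists in general: the quotients of a single one-dimensional domain realize every metrizable Choquet simplex, and its irreducible length functions are not classifiable by countable structures.
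\end{abstract}

\maketitle

\section{Introduction}
A \emph{length function} on a ring $R$ assigns to each $R$-module a value in $[0,\infty]$, additively on exact sequences and continuously along directed unions. Northcott and Reufel \cite{NR}, to whom the notion is due, determined these functions over valuation domains (see also \cite{Za}), and V\'amos \cite{Va} did so over Noetherian rings. Crawley-Boevey \cite{CB} showed that integer-valued additive functions are uniquely sums of irreducible ones. Functions with non-discrete values over non-Noetherian rings are much less well understood, although they arise in algebraic entropy \cite{SVV} and include the normalized length of Faltings \cite{Fa,GR}, an ingredient of recent proofs of Serre's positivity conjecture (see \cite{MaL}).

Spirito \cite{Sp} proposed to find the length functions of a domain by writing each of them as a sum of functions coming from overrings, especially localizations. He obtained such sums for Jaffard families, for Noetherian domains, and for Pr\"ufer domains whose ideals have finitely many minimal primes. He also identified the \emph{singular} length functions, which take only the values $0$ and $\infty$, with localizing systems, and gave a singular function that is not a sum of local ones. The singular case was pursued in \cite{Sp2,Sp3,Sp4}.

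Here we study the two underlying questions, decomposition and classification, with no chain condition on the ring. The first has a positive answer for every countable ring, once sums are replaced by integrals. The second is thereby reduced to irreducible length functions. We list these over a large class of rings, and prove that in general they cannot be listed.

In Section \ref{sect:irr} we separate a canonical singular summand $\sigma_\ell$ from any length function $\ell$ and define irreducibility. In Section \ref{sect:count} we prove the main result (Theorem \ref{teor:main}): over a countable ring, commutative or not,
\[
\ell=\sigma_\ell+\sup_M\int_{X_M}\lambda\,d\mu_M(\lambda).
\]
Here $M$ runs over the finitely generated modules with $\ell(M)<\infty$, $X_M$ is the space of irreducible length functions with $\lambda(M)=1$, and the $\mu_M$ are uniquely determined, mutually compatible measures. If $\ell(R)<\infty$, the formula is a single integral. The closest earlier results are Goodearl's work on regular rings \cite{Go} and the theorem that Sylvester rank functions form a Choquet simplex \cite{LZ,MaY}, with which our proof shares its lattice argument. Those results concern functions that are finite on $R$; over a domain, the only such length functions are the multiples of the rank \cite[Theorem 2]{NR}.

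In Section \ref{sect:loc} we show that an irreducible length function on a commutative ring comes from the localization at one prime (Theorem \ref{teor:center}). Thus the formula above is a decomposition into local pieces, valid for all countable commutative rings.

In Section \ref{sect:prufer} we treat $D[x_1,\ldots,x_n]$ and its quotients, where $D$ is a Pr\"ufer domain of any cardinality. Each prime carries either one or two irreducible length functions (Theorem \ref{teor:list}). If the ideals of $D$ have finitely many minimal primes, every length function is a singular function plus a sum of these (Theorem \ref{teor:sum}). As regards the nonsingular part, this contains the classifications of \cite{NR} and \cite[Section 5]{Sp}, and that of \cite{Va} for finitely generated algebras over Dedekind domains.

In Section \ref{sect:gibbs} we identify the normalized length functions on certain local rings with the Gibbs measures of the hard-core model (Theorem \ref{teor:gibbs}). We deduce the non-classification results (Theorem \ref{teor:wild}), which apply to $\mathbb{Z}[2\sqrt3,2\sqrt5,2\sqrt7,\ldots]$ and to a subalgebra of $k[x,y]$. Example \ref{ex:unc} shows that countability cannot be dropped from Theorem \ref{teor:main}.

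\section{Background and notation}\label{sect:back}
Rings are unitary and modules are left modules; commutativity is assumed only from Section \ref{sect:loc} on. We set $0\cdot\infty=0$, and an infinite sum in $[0,\infty]$ is the supremum of its finite subsums.

A nonempty class $\cS$ of $R$-modules is \emph{closed} if it contains every module isomorphic to a subquotient of one of its members. A \emph{length function on $\cS$} is a map $\ell\colon\cS\to[0,\infty]$ with $\ell(0)=0$ which is
\begin{itemize}
\item \emph{additive} on short exact sequences with terms in $\cS$;
\item \emph{upper continuous}: $\ell(N)$ is the supremum of $\ell(N')$ over the finitely generated submodules $N'\subseteq N$.
\end{itemize}
Such a map is continuous along directed unions. When $\cS=\Mod(R)$ we speak of a length function on $R$. Length functions are ordered pointwise, and sums and directed suprema of length functions are length functions. A length function on $R$ is determined by its values on cyclic modules. It induces one on every $R$-algebra by restriction of scalars \cite[Proposition 3.1]{Sp}, which we denote by the same letter.

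A module $N$ is \emph{$\ell$-finite} if $\ell(N)<\infty$ and \emph{$\ell$-null} if $\ell(N)=0$. We call $\ell$ \emph{finite} if $\ell(R)<\infty$, \emph{normalized} if $\ell(R)=1$, and \emph{singular} if its values lie in $\{0,\infty\}$. The $\ell$-null modules form a \emph{localizing class}, that is, a closed class stable under extensions and direct sums. Each localizing class is the class of null modules of exactly one singular length function; compare \cite[Theorem 6.5]{Sp}.

A \emph{chain} in $N$ is a finite sequence $0=N_0\subseteq\cdots\subseteq N_s=N$ of submodules, and its \emph{factors} are the $N_i/N_{i-1}$. We write $c\preceq c'$ if the nonzero factors of $c'$ are, up to order and isomorphism, those of a refinement of $c$. By Schreier's theorem this is a directed preorder. The same holds in any abelian category.

A convex cone is a \emph{lattice cone} if it is a lattice for the order that it defines. In such a cone, elements of distinct extreme rays have infimum $0$, so a finite sum of such elements is also their supremum. A \emph{Choquet simplex} is a nonempty compact base of a lattice cone in a locally convex space. We use the theorems of Choquet and Choquet--Meyer in the following form \cite[Sections 1, 3 and 10]{Ph}: the extreme points of a metrizable Choquet simplex form a $G_\delta$ set, and each point of the simplex is the barycenter of a unique Borel probability measure on that set.

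\section{Irreducible length functions}\label{sect:irr}
Our first tool is extension by chains, an idea of V\'amos \cite{Va}. If $\varphi$ is a length function on a closed class $\cS$ and $c$ is a chain, let $\varphi(c)$ be the sum of the values of $\varphi$ on those factors of $c$ that belong to $\cS$. For any module $N$, set
\[
\varphi^e(N):=\sup\{\varphi(c)\mid c\text{ is a chain in }N\}.
\]

\begin{lemma}\label{lemma:ext}
The map $\varphi^e$ is a length function on $R$ extending $\varphi$. If $\ell$ is a length function on $R$ and $\varphi\leq\ell$ on $\cS$, then $\varphi^e\leq\ell$.
\end{lemma}
\begin{proof}
If $c\preceq c'$ then $\varphi(c)\leq\varphi(c')$. Given $N'\subseteq N$, we may therefore compute $\varphi^e(N)$ using only chains through $N'$, and this gives additivity. A chain $c$ in $N$ induces a chain in each finitely generated submodule. The factors of the induced chains embed in those of $c$ and exhaust them as directed unions, which gives upper continuity. The other assertions follow from the additivity of $\varphi$ and $\ell$.
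\end{proof}

For a length function $\ell$ on $R$, let $\ell_f$ be the extension, in this sense, of the restriction of $\ell$ to the $\ell$-finite modules. We call $\ell$ \emph{semifinite} if $\ell=\ell_f$. By Lemma \ref{lemma:ext}, $\varphi^e$ is semifinite whenever $\varphi$ takes only finite values.

The unions of continuous well-ordered ascending series that start at $0$ and have $\ell$-finite factors form a localizing class. We denote the corresponding singular length function by $\sigma_\ell$.

\begin{prop}\label{prop:sing}
If a length function $\psi$ agrees with $\ell$ on the finitely generated $\ell$-finite modules, then $\ell=\sigma_\ell+\psi$. In particular, $\ell=\sigma_\ell+\ell_f$.
\end{prop}
\begin{proof}
By upper continuity $\psi$ and $\ell$ agree on all $\ell$-finite modules, and by transfinite induction they agree on the $\sigma_\ell$-null ones. On any other module both $\ell$ and $\sigma_\ell$ are infinite.
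\end{proof}

\begin{defin}
A length function $\lambda$ on $R$ is \emph{irreducible} if it is nonzero and semifinite, and every length function $\psi\leq\lambda$ agrees on the $\lambda$-finite modules with a constant multiple of $\lambda$.
\end{defin}

A nonzero semifinite length function takes a finite positive value on some module, and hence on some cyclic module. For a finitely generated module $M$, we use the following notation:
\begin{itemize}
\item $\cS_M$ is the closed class generated by the finite powers $M^n$;
\item $C_M$ is the cone of length functions $\cS_M\to[0,\infty)$;
\item $K_M:=\{\varphi\in C_M\mid\varphi(M)=1\}$;
\item $X_M$ is the set of irreducible length functions $\lambda$ on $R$ with $\lambda(M)=1$.
\end{itemize}
Since $\cS_R$ contains all finitely generated modules, $C_R$ can be identified with the cone of finite length functions on $R$.

Part (a) of the next lemma is Birkhoff's decomposition of lattice valuations \cite{Bi}; see also \cite{LZ} and \cite[Section 7.1]{MaY}.

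\begin{lemma}\label{lemma:lattice}
~\begin{enumerate}[(a)]
\item The additive functions from an essentially small abelian category to $[0,\infty)$ form a lattice cone, whose order is the pointwise one.
\item A nonnegative additive function on $\cS_M$ dominated by an element of $C_M$ belongs to $C_M$. Hence $C_M$ is a lattice cone, again with the pointwise order.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A nonnegative difference of additive functions is additive, so the two orders agree. Given $\varphi$ and $\psi$, attach to a chain in $N$ the sum of $\max\{\varphi(F),\psi(F)\}$ over its factors $F$. This number is at most $\varphi(N)+\psi(N)$ and increases with $\preceq$. As in Lemma \ref{lemma:ext}, its supremum is additive in $N$, and it is the least upper bound $\varphi\vee\psi$. The greatest lower bound is $\varphi+\psi-\varphi\vee\psi$.

(b) If $\psi\leq\varphi\in C_M$, then $\psi(N)-\psi(N')\leq\varphi(N)-\varphi(N')$ for all $N'\subseteq N$, so $\psi$ is upper continuous. Now apply (a) to the abelian category $\cS_M$.
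\end{proof}

\begin{prop}\label{prop:extreme}
Restriction to $\cS_M$ is a bijection from $X_M$ onto the set of extreme points of $K_M$, with inverse $\varphi\mapsto\varphi^e$. In particular, two irreducible length functions that are finite, nonzero and proportional on $\cS_M$ are proportional.
\end{prop}
\begin{proof}
By Lemma \ref{lemma:lattice}, $\varphi\in K_M$ is extreme if and only if every $\psi\in C_M$ with $\psi\leq\varphi$ is a multiple of $\varphi$.

Let $\lambda\in X_M$ have restriction $\varphi$. If $\psi\leq\varphi$ in $C_M$, then $\psi^e\leq\lambda$, so $\psi$ is a multiple of $\varphi$. Thus $\varphi$ is extreme. Also $\varphi^e\leq\lambda$ and $\varphi^e(M)=\lambda(M)$, so $\varphi^e$ agrees with $\lambda$ on the $\lambda$-finite modules. Hence $\lambda=\lambda_f\leq\varphi^e$, and $\lambda=\varphi^e$.

Conversely, let $\varphi$ be extreme and set $\lambda:=\varphi^e$, which is semifinite. If $\psi\leq\lambda$, then $\psi=t\varphi$ on $\cS_M$ for some $t\in[0,1]$. Given a $\lambda$-finite module $N$ and $\varepsilon>0$, choose a chain $c$ in $N$ with $\varphi(c)>\lambda(N)-\varepsilon$. The factors of $c$ outside $\cS_M$ have total $\lambda$-length, and thus total $\psi$-length, less than $\varepsilon$. So $\psi(N)$ and $t\lambda(N)$ both lie between $t\varphi(c)$ and $t\varphi(c)+\varepsilon$. It follows that $\psi(N)=t\lambda(N)$.
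\end{proof}

We shall need a criterion for sums to be enough.

\begin{prop}\label{prop:atomic}
Suppose that, for every finitely generated $M$, each nonzero element of $C_M$ dominates a positive multiple of an extreme point of $K_M$. Let $\mathcal{I}$ be a set of representatives of the irreducible length functions up to proportionality. Then every length function on $R$ can be written as
\[
\ell=\sigma_\ell+\sum_{\lambda\in\mathcal{I}}t_\lambda\lambda,\qquad t_\lambda\in[0,\infty).
\]
The coefficients are unique if we require $t_\lambda=0$ whenever $\lambda$ vanishes on all $\ell$-finite modules.
\end{prop}
\begin{proof}
Let $\varphi\in C_M$. For each extreme point $\eta$ of $K_M$, let $t_\eta$ be the largest number with $t_\eta\eta\leq\varphi$. Finite sums of the $t_\eta\eta$ are suprema, so $\sum_\eta t_\eta\eta\leq\varphi$. The difference lies in $C_M$ and, by maximality, dominates no positive multiple of an extreme point. Therefore $\varphi=\sum_\eta t_\eta\eta$.

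If $\lambda\in\mathcal{I}$ is nonzero on some $\ell$-finite module, let $t_\lambda$ be the largest number with $t_\lambda\lambda\leq\ell$; otherwise let $t_\lambda:=0$. Take a finitely generated $\ell$-finite $M$. If $\lambda(M)=\infty$ then $t_\lambda=0$, and if $\lambda(M)=0$ then $\lambda$ vanishes on $\cS_M$. In the remaining case, $t\lambda\leq\ell$ holds as soon as it holds on $\cS_M$, by Proposition \ref{prop:extreme} and Lemma \ref{lemma:ext}. By the first paragraph, $\ell=\sum t_\lambda\lambda$ on $\cS_M$, and Proposition \ref{prop:sing} gives the formula.

Any other admissible coefficients satisfy $t'_\lambda\leq t_\lambda$. Since $\sum t'_\lambda\lambda(M)=\sum t_\lambda\lambda(M)<\infty$ for every $\ell$-finite $M$, they are equal to the $t_\lambda$.
\end{proof}

\section{Countable rings}\label{sect:count}
Two things prevent a direct use of Choquet theory. Upper continuity is not preserved by pointwise limits, and even a countable module can have uncountably many submodules and chains. The next two lemmas reduce everything to countably many data. The first holds over any ring; for $M=R$ it is a variant of the extension theorems for exact Sylvester rank functions in \cite{Vi} and \cite[Section 4]{Li}.

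\begin{lemma}\label{lemma:criterion}
Let $M$ be finitely generated. Let $\varphi$ be a monotone real function on the finitely generated submodules of the powers of $M$, vanishing on the zero submodules, and extend it to all submodules by taking suprema. Suppose that every finitely generated $H\subseteq M^n\oplus M^m$ satisfies
\begin{equation}\label{eq:proj}
\varphi(H)=\varphi(\pi_1H)+\varphi(H\cap M^m)=\varphi(\pi_2H)+\varphi(H\cap M^n),
\end{equation}
where $\pi_1,\pi_2$ are the projections. Then $W/U\mapsto\varphi(W)-\varphi(U)$, for $U\subseteq W\subseteq M^n$, defines an element of $C_M$.
\end{lemma}
\begin{proof}
The extended function is continuous along directed unions, so \eqref{eq:proj} holds for every submodule $H$. Given an isomorphism $W/U\simeq W'/U'$, let $H\subseteq W\oplus W'$ be the preimage of its graph. Then \eqref{eq:proj} reads $\varphi(W)+\varphi(U')=\varphi(W')+\varphi(U)$. Hence the value at $W/U$ depends only on its isomorphism class. Additivity and upper continuity are now immediate.
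\end{proof}

\begin{lemma}\label{lemma:cofinal}
Let $R$ be countable, $M$ a finitely generated module and $N$ a countable module. There are chains $c_1\preceq c_2\preceq\cdots$ in $N$ such that $\varphi^e(N)=\lim_k\varphi(c_k)$ for every $\varphi\in C_M$.
\end{lemma}
\begin{proof}
Given $x_1,\ldots,x_s\in N$ and $m_1,\ldots,m_s\in M$, put $N_j:=Rx_1+\cdots+Rx_j$. Consider the chain formed by the $N_j$, the modules $N_{j-1}+\Ann(m_j)x_j$, and $N$. Among its factors are
\[
F_j:=N_j/(N_{j-1}+\Ann(m_j)x_j).
\]
Each $F_j$ is a quotient of $Rm_j$, so it belongs to $\cS_M$. There are countably many such chains, and we claim that they suffice to compute $\varphi^e(N)$.

Let $t<\varphi^e(N)$ and choose a chain $c$ with $\varphi(c)>t$. Every member of $\cS_M$ has a chain whose factors are subquotients of $M$. Each of these is approximated in length by a finitely generated submodule, which in turn has a chain with cyclic factors. Thus some refinement of $c$ has factors $G_1,\ldots,G_s$, listed in ascending order, that are cyclic subquotients of $M$ and satisfy $\sum\varphi(G_j)>t$. Write $G_j=B_j/A_j$. Choose $x_j\in B_j$ representing a generator, and $m_j\in M$ with $\Ann(m_j)x_j\subseteq A_j$. Since $N_{j-1}\subseteq A_j$, the module $F_j$ maps onto $G_j$. Hence $\sum\varphi(F_j)>t$, as required.

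Finally, enumerate these chains and use the directedness of $\preceq$ to choose an increasing sequence that eventually dominates each of them.
\end{proof}

We give $X_M$ the $\sigma$-algebra generated by the maps $\lambda\mapsto\lambda(U)$, where $U$ is a finitely generated submodule of a power of $M$.

\begin{teor}\label{teor:main}
Let $R$ be a countable ring and $\ell$ a length function on $R$.
\begin{enumerate}[(a)]
\item For each finitely generated $M$, the space $X_M$ is standard Borel, and $\lambda\mapsto\lambda(N)$ is measurable on it for every countable module $N$.
\item For each finitely generated $\ell$-finite $M$, there is a unique measure $\mu_M$ on $X_M$ such that
\[
\ell(N)=\int_{X_M}\lambda(N)\,d\mu_M(\lambda)\quad\text{for all }N\in\cS_M.
\]
\item For every countable module $N$,
\[
\ell(N)=\sigma_\ell(N)+\sup_M\int_{X_M}\lambda(N)\,d\mu_M(\lambda),
\]
where $M$ ranges over the finitely generated $\ell$-finite modules. If $\ell$ is finite, then $\ell(N)=\int_{X_R}\lambda(N)\,d\mu_R(\lambda)$.
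\end{enumerate}
\end{teor}
\begin{proof}
Fix $M$. Start from the modules $M^n$, their finitely generated submodules, the inclusions, and the coordinate injections and projections. In countably many steps, close this collection under composition, sums and differences of morphisms, finite direct sums, kernels, cokernels, the morphisms supplied by their universal properties, and inverses of isomorphisms. We obtain a countable abelian subcategory of $\Mod(R)$, in general not full, whose inclusion is exact. Let $\cA$ be its full abelian subcategory consisting of the objects that are subquotients, inside it, of powers of $M$.

Call $U\subseteq M^n$ \emph{admissible} if it underlies a subobject of $M^n$ in $\cA$. That subobject is unique, because the inclusion is exact and faithful. There are countably many admissible submodules, and they include all those occurring in \eqref{eq:proj} for $H$ finitely generated.

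Let $K$ be the set of additive functions $\varphi\colon\cA\to[0,\infty)$ with $\varphi(M)=1$. On a subquotient of $M^n$ these are bounded by $n$, so $K$ is compact and metrizable under pointwise convergence. By Lemma \ref{lemma:lattice}, it is empty or a Choquet simplex. Write each admissible $U$ as the union of an ascending sequence of finitely generated submodules $U_k$, and define
\[
\delta_U(\varphi):=\lim_k\bigl(\varphi(U)-\varphi(U_k)\bigr),\qquad K':=\{\varphi\in K\mid\delta_U(\varphi)=0\text{ for all }U\}.
\]
Each $\delta_U$ is a decreasing limit of nonnegative continuous affine functions. Hence $K'$ is a face of $K$ and a $G_\delta$ set.

Restriction maps $K_M$ into $K'$. It is injective, since an element of $K_M$ is determined by its values on the finitely generated submodules of the $M^n$. It is also surjective. Indeed, if $\varphi\in K'$, its value on an admissible submodule is the supremum of its values on the finitely generated submodules inside it. So additivity on $\cA$ gives \eqref{eq:proj}, and the function provided by Lemma \ref{lemma:criterion} restricts to $\varphi$. By Proposition \ref{prop:extreme}, we may therefore identify $X_M$ with the set of extreme points of $K$ that lie in $K'$. This is a $G_\delta$ set, and its Borel $\sigma$-algebra is the one we gave to $X_M$.

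For $W/U\in\cS_M$ we have
\begin{equation}\label{eq:limit}
\lambda(W/U)=\lim_k\lambda(W_k)-\lim_k\lambda(U_k)
\end{equation}
with $W_k$ and $U_k$ finitely generated and independent of $\lambda$. Thus evaluation at $W/U$ is measurable. By Lemma \ref{lemma:cofinal}, so is evaluation at any countable module. This proves (a).

A measure as in (b) has total mass $\ell(M)$, so we may assume $\ell(M)=1$. Let $\varphi\in K'$ be the restriction of $\ell$, and let $\mu$ be the unique probability measure on the extreme points of $K$ with barycenter $\varphi$. By bounded convergence,
\[
\int\delta_U\,d\mu=\delta_U(\varphi)=0
\]
for each of the countably many admissible $U$. Therefore $\mu$ is carried by $X_M$. The formula in (b) holds on $\cA$, and by \eqref{eq:limit} on all of $\cS_M$. Any other measure satisfying it has barycenter $\varphi$, and so equals $\mu$.

For (c), Lemma \ref{lemma:cofinal} and monotone convergence give
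\begin{equation}\label{eq:extint}
(\ell|_{\cS_M})^e(N)=\int_{X_M}\lambda(N)\,d\mu_M(\lambda).
\end{equation}
The left side is at most $\ell_f(N)$. Conversely, given a chain in $N$, approximate its $\ell$-finite factors by finitely generated submodules, refine the chain accordingly, and let $M$ be the direct sum of these submodules. This shows that the supremum of \eqref{eq:extint} over $M$ is $\ell_f(N)$, and we conclude by Proposition \ref{prop:sing}. If $\ell$ is finite, then $\ell=(\ell|_{\cS_R})^e$, and the last assertion is \eqref{eq:extint}.
\end{proof}

To turn the theorem into a parametrization, we must say which families of measures occur. Let $\mathcal{M}$ be a nonempty class of finitely generated modules, closed under finite direct sums. A family of finite measures $\mu_M$ on $X_M$, for $M\in\mathcal{M}$, is \emph{compatible} if, whenever $M'\in\mathcal{M}\cap\cS_M$, the measure $\mu_{M'}$ is the image of $\lambda(M')\,d\mu_M(\lambda)$ under the rescaling $\lambda\mapsto\lambda/\lambda(M')$.

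\begin{prop}\label{prop:compatible}
Let $R$ be countable. The measures attached to a length function form a compatible family. Conversely, every compatible family is contained in the family attached to some semifinite length function.
\end{prop}
\begin{proof}
If $M'\in\cS_M$, the rescaled measure represents $\ell$ on $\cS_{M'}$, because the functions with $\lambda(M')=0$ vanish there. By uniqueness it is $\mu_{M'}$.

Given a compatible family, integration against $\mu_M$ defines an element $\varphi_M\in C_M$. By \eqref{eq:extint} and compatibility, if $M'\in\cS_M$ then $\varphi_{M'}^e\leq\varphi_M^e$, with equality on $\cS_{M'}$. The directed supremum of the $\varphi_M^e$ is thus a semifinite length function that agrees with $\varphi_M$ on each $\cS_M$.
\end{proof}

\section{Localization}\label{sect:loc}
From now on rings are commutative, and no countability is assumed unless stated. If $M$ is finitely generated, then $R/\Ann(M)$ embeds in a power of $M$, so $\cS_M=\cS_{R/\Ann(M)}$. The cones $C_M$ are therefore just the cones of finite length functions on the quotient rings of $R$.

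For a multiplicative set $S$, let $T_S(N)$ be the $S$-torsion submodule of $N$. Following \cite{Sp}, we write $\ell\otimes R_S$ for the length function $N\mapsto\ell(N_S)$. We shall also use the inequality
\begin{equation}\label{eq:submult}
\ell(R/abR)\leq\ell(R/aR)+\ell(R/bR)
\end{equation}
of \cite[Lemma 4.2]{Sp}.

\begin{lemma}\label{lemma:loc}
We have $\ell(N_S)=\ell(N/T_S(N))$; in particular $\ell\otimes R_S\leq\ell$. If $\ell(R/sR)=0$ for all $s\in S$, then $\ell\otimes R_S=\ell$.
\end{lemma}
\begin{proof}
The module $N_S$ is a directed union of copies of $N/T_S(N)$. Under the last hypothesis every $S$-torsion module is null, being a quotient of a direct sum of modules $R/sR$.
\end{proof}

\begin{teor}\label{teor:center}
Let $\lambda$ be an irreducible length function on $R$. There is a unique prime $P$ such that:
\begin{enumerate}[(a)]
\item $\lambda=\lambda\otimes R_P$;
\item $\lambda(N_a)=0$ for every $a\in P$ and every $\lambda$-finite $N$.
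\end{enumerate}
Moreover, if $0<\lambda(R/I)<\infty$ and $J\subseteq P$ is finitely generated, then $\lambda(R/(I+J))>0$.
\end{teor}
\begin{proof}
By Lemma \ref{lemma:loc} and irreducibility, for each $a\in R$ there is a unique $t(a)\in[0,1]$ with $\lambda(N_a)=t(a)\lambda(N)$ for all $\lambda$-finite $N$. Then $t(ab)=t(a)t(b)$ and $t(a^2)=t(a)$, so $t(a)\in\{0,1\}$. Also $t(0)=0$ and $t(1)=1$. Let $P:=\{a\mid t(a)=0\}$.

Take $a_1,\ldots,a_r\in P$, set $J:=(a_1,\ldots,a_r)$, and let $N$ be $\lambda$-finite. Let $N'\subseteq N$ consist of the elements killed by a power of $J$. Then $N/N'$ embeds in $\bigoplus N_{a_i}$, so it is null. By Lemma \ref{lemma:loc}, $J\subseteq P$. Hence $P$ is an ideal, and it is prime because $t$ is multiplicative. For $N=R/I$, the module $N'$ is the union of an ascending series whose factors are $R/(I+J)$-modules. As $\lambda(N')=\lambda(N)$, this proves the last assertion.

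If $s\notin P$, then every $\lambda$-finite subquotient $N$ of $R/sR$ satisfies $\lambda(N)=\lambda(N_s)=0$. Since $\lambda$ is semifinite, $\lambda(R/sR)=0$, and (a) follows from Lemma \ref{lemma:loc}. Finally, (a) and (b) force $P$ to be the zero set of $t$.
\end{proof}

We call $P$ the \emph{center} of $\lambda$. It can be read from any module $N$ with $0<\lambda(N)<\infty$, as the set of $a$ with $\lambda(N_a)=0$.

\begin{cor}
Let $R$ be a countable commutative ring. Each $\lambda$ occurring in Theorem \ref{teor:main} satisfies $\lambda=\lambda\otimes R_P$ for a prime $P$ that depends measurably on $\lambda\in X_M$.
\end{cor}
\begin{proof}
An element $a$ lies in the center of $\lambda$ if and only if $\lambda(M_a)=0$, and $M_a$ is countable.
\end{proof}

For a prime $P$, let $\length_P(N)$ be the classical length of the $R_P$-module $N_P$.

\begin{prop}\label{prop:classical}
The function $\length_P$ is irreducible with center $P$. An irreducible $\lambda$ with center $P$ is proportional to it if and only if $\lambda(R/P)>0$.
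\end{prop}
\begin{proof}
By \cite[Theorem 2]{NR}, the rank $\rho$ is the only normalized length function on $R/P$, so $\rho^e$ is irreducible. Evaluating at the localizations of $R/P$ shows that its center is $P$. By Lemma \ref{lemma:ext}, $\rho^e\leq\length_P$. Conversely, a chain of $R_P$-submodules of $N_P$ with $r$ simple factors contracts to a chain in $N$ having $r$ factors that are $R/P$-modules of rank one. Hence $\rho^e=\length_P$.

Let $\lambda$ have center $P$, and choose $I$ with $0<\lambda(R/I)<\infty$. Then $I\subseteq P$, so $\lambda(R/P)<\infty$. If this value is positive, then $\lambda$ is a multiple of $\rho^e$ by Proposition \ref{prop:extreme}. The converse is clear.
\end{proof}

If $R$ is Noetherian, we can take $J=P$ in Theorem \ref{teor:center}. The irreducible length functions are then the multiples of the $\length_P$, in agreement with \cite{Va}.

\section{Algebras over Pr\"ufer domains}\label{sect:prufer}
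Here the role played by residue fields in the Noetherian case is taken by \emph{chain rings}, that is, nonzero rings whose ideals are totally ordered. Recall that the maximal ideal of a chain ring is principal or idempotent.

\begin{lemma}\label{lemma:chain}
Let $C$ be a chain ring with nilradical $Q$, and let $\theta$ be a nonzero finite length function on $C$.
\begin{enumerate}[(a)]
\item We have $\theta=\theta\otimes C_Q$, and every finite length function on $C$ is a multiple of $\theta$.
\item If $C=B_S$ is a localization of a ring $B$, then $N\mapsto\theta(N_S)$ spans an extreme ray of the cone of finite length functions on $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $a^{j+1}\neq0$, then $\Ann(a^j)\subseteq aC$, so $a^jC/a^{j+1}C\simeq C/aC$. Hence $\theta(C/a^jC)=j\,\theta(C/aC)$ whenever $a^j\neq0$. For $a\notin Q$ this forces $\theta(C/aC)=0$, and Lemma \ref{lemma:loc} gives $\theta=\theta\otimes C_Q$.

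We may now assume that $Q$ is maximal and $\theta(C)=1$, and must show that $C$ determines $\theta$. This is clear if $Q$ is principal, since $C$ is then Artinian. Otherwise every element of $Q$ is divisible by the square of an element of $Q$, so the nilpotency indices are unbounded. If $c\in Q$ has index $r\geq2$, then $1/r\leq\theta(C/cC)\leq1/(r-1)$. For $a\neq0$, let $j<r$ be the largest integer with $a\in c^jC$. Then $c^{j+1}C\subseteq aC\subseteq c^jC$, whence
\[
\frac{j}{r}\leq\theta(C/aC)\leq\frac{j+1}{r-1}.
\]
This interval does not depend on $\theta$ and has length at most $2/(r-1)$. So $\theta(C/aC)$ is determined, and with it $\theta(C/\fa)=\inf_{a\in\fa}\theta(C/aC)$ for each ideal $\fa$.

(b) A length function $\psi$ dominated by this one vanishes on $B/sB$ for $s\in S$. Thus $\psi=\psi\otimes B_S$, and (a) applies.
\end{proof}

\begin{lemma}\label{lemma:valuation}
~\begin{enumerate}[(a)]
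\item Let $V$ be a chain ring with maximal ideal $\fm$. Let $V'$ be either $V[x]_{\fm[x]}$, or $V[x]/(f)$ with $f$ monic and irreducible modulo $\fm$. Then $V'$ is a chain ring with maximal ideal $\fm V'$. If $V$ is a valuation domain, so is $V'$, with the same value group.
\item Let $D$ be a Pr\"ufer domain and $P$ a prime of $A=D[x_1,\ldots,x_n]$. There is a finitely generated ideal $J\subseteq P$ such that $A_P/JA_P$ is a valuation domain with the same value group as $D_{P\cap D}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In both cases $V'$ is flat over $V$ and local with maximal ideal $\fm V'$. Factoring out a coefficient that divides all the others, we write every element of $V'$ as an element of $V$ times a unit. The assertions follow.

(b) We may assume that $D=V$ is a valuation domain and that $P$ lies over $\fm$. Then $P\cap V[x_1]$ is either $\fm[x_1]$, or $(\fm,f)$ with $f$ as in (a). Accordingly, $A_P$ or $A_P/fA_P$ is the localization of $V'[x_2,\ldots,x_n]$ at a prime over $\fm V'$. We conclude by induction on $n$.
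\end{proof}

Keep the notation of (b), and set $W:=A_P/JA_P$. We say that $P$ is \emph{valuative} if the maximal ideal of $D_{P\cap D}$, or equivalently that of $W$, is nonzero, idempotent and branched (that is, the radical of a principal ideal).

In this case $W$ has a largest nonmaximal prime $\fq$, and the rank-one valuation of $W/\fq$ gives a map $v\colon W\to[0,\infty]$. By \cite{NR} (see also \cite[Section 5]{Sp}), there is a length function $L_v$ on $W$ with $L_v(W/\fa)=\inf v(\fa)$ for every ideal $\fa$. Choose a nonunit $c\in W\setminus\fq$, and let $I_0$ be the kernel of $A\to W/cW$. Then $\varphi(N):=L_v(N_P)$ is a nonzero finite length function on $A/I_0$, and we define
\[
L_P:=\varphi^e.
\]
For a base of rank one, normalized lengths of this kind are constructed in \cite[Section 14.5]{GR}. The next theorem shows in particular that the choices affect $L_P$ only by a positive factor.

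\begin{teor}\label{teor:list}
Let $D$ be a Pr\"ufer domain and $A=D[x_1,\ldots,x_n]$. Up to positive multiples, the irreducible length functions on $A$ are the $\length_P$, for $P\in\Spec(A)$, and the $L_P$, for $P$ valuative. No two of these are proportional.
\end{teor}
\begin{proof}
The function $L_P$ is irreducible by Lemma \ref{lemma:chain}(b) and Proposition \ref{prop:extreme}. Its center is $P$, because the maximal ideal of $W/cW$ is nil. It is not a multiple of $\length_P$, because $v$ is not discrete and so $L_P(A/P)=0$.

Let $\lambda$ be irreducible with center $P$, and take $J$ and $W$ as above. By Theorem \ref{teor:center}, there is an ideal $I\supseteq J$ with $0<\lambda(A/I)<\infty$, and $\lambda$ gives a nonzero finite length function on the chain ring $C:=W/IW$. We have $\lambda(C_a)=0$ for all $a\in P$, so $PC$ is nil by Lemma \ref{lemma:chain}(a).

If $PC$ is principal, then $C$ is Artinian. Hence $\lambda(A/P)>0$, and $\lambda$ is a multiple of $\length_P$ by Proposition \ref{prop:classical}.

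Otherwise $PW$ is nonzero and idempotent. Choose $a\in PW\setminus IW$. Then $IW\subseteq aW$, so $PW$ is the radical of $aW$, and $P$ is valuative. Since $IW$ lies in $aW$ and contains a power of $c$, we have $0<L_v(C)<\infty$. By Lemma \ref{lemma:chain}(a), $\lambda$ is a positive multiple of $N\mapsto L_v(N_P)$ on $A/I$-modules. Now $(I+I_0)W$ is one of the ideals $IW$ and $cW$. So $\lambda$ and $L_P$ are finite, nonzero and proportional on $\cS_{A/(I+I_0)}$, and Proposition \ref{prop:extreme} shows that they are proportional.
\end{proof}

For countable $D$, Theorems \ref{teor:main} and \ref{teor:list} together describe all length functions on $A$. We now show that, under the hypothesis of \cite[Theorem 5.4]{Sp}, countability is unnecessary and the integrals are sums. By a \emph{piece} of a ring we mean a quotient of one of its localizations. A piece of a piece is a piece, and by Lemma \ref{lemma:loc} a finite length function remains finite on every piece.

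\begin{lemma}\label{lemma:piece}
Let $V$ be a chain ring, $B$ a piece of $V[x_1,\ldots,x_n]$, and $\varphi$ a nonzero finite length function on $B$. Then $B$ has a piece $C$ that is a chain ring and satisfies $\varphi(C)>0$.
\end{lemma}
\begin{proof}
We use induction on $n$; for $n=0$ take $C=B$. Let $S\subseteq V[x_1]$ be the set of polynomials with a unit coefficient. If $\varphi(B_S)>0$, we apply the inductive hypothesis over the chain ring $V[x_1]_S$. Otherwise, Lemma \ref{lemma:loc} gives $f\in S$ with $\varphi(B/fB)>0$.

In the latter case, consider the triples $(V',B',f)$ such that:
\begin{itemize}
\item $V'$ is a piece of $V$;
\item $B'$ is a piece of $B$ on which $V$ acts through $V'$, and $\varphi(B')>0$;
\item $f\in V'[x_1]$ has a unit coefficient and maps to $0$ in $B'$.
\end{itemize}
Choose one with $\deg f$ minimal. The $c\in V'$ with $\varphi(B'/cB')=0$ form a multiplicative set by \eqref{eq:submult}, and inverting them changes the length of no $B'$-module. We may therefore assume that $\varphi(B'/cB')>0$ for every $c$ in the maximal ideal $\fm$ of $V'$.

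The leading coefficient of $f$ is a unit, since otherwise reduction modulo it would lower the degree. So we may take $f$ monic, and its degree is positive because $B'\neq0$. Suppose that $f\equiv gh$ modulo $\fm$, with $g$ and $h$ monic of smaller degree. The coefficients of $f-gh$ are divisible by a single $c\in\fm$, so $gh=0$ in $B'/cB'$. By \eqref{eq:submult}, one of $B'/(c,g)$ and $B'/(c,h)$ has positive length, against minimality.

Thus $f$ is irreducible modulo $\fm$, and $V'':=V'[x_1]/(f)$ is a chain ring by Lemma \ref{lemma:valuation}. As $B'$ is a piece of $V''[x_2,\ldots,x_n]$, the inductive hypothesis applies.
\end{proof}

\begin{lemma}\label{lemma:minprimes}
Let $D$ be a Pr\"ufer domain in which every ideal has finitely many minimal primes, and let $\varphi$ be a nonzero finite length function on a $D$-algebra $B$. Then $\varphi(B_\fm)>0$ for some maximal ideal $\fm$ of $D$.
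\end{lemma}
\begin{proof}
Call a finitely generated ideal $\fa$ of $D$ \emph{heavy} if $\varphi(B/\fa B)>0$; the zero ideal is heavy. The minimal primes of a finitely generated ideal $\fc$ are finitely many and pairwise comaximal. So $D/\fc$ is a finite product of rings $D/\fc_i$, where each $\fc_i$ is finitely generated with prime radical. If $\fc$ is heavy, so is some $\fc_i$.

Suppose that each heavy ideal is contained in two comaximal heavy ideals. We then obtain heavy ideals $\fa_w$, indexed by the finite binary words, such that $\fa_{w0}$ and $\fa_{w1}$ are comaximal and contain $\fa_w$. The closed set $\bigcap_r\bigcup_{|w|=r}\Spec(D/\fa_w)$ meets every $\Spec(D/\fa_w)$. For each $r$ it is thus a disjoint union of $2^r$ nonempty closed sets. It therefore has infinitely many minimal primes, a contradiction.

Hence there is a heavy $\fa$ such that no two heavy ideals containing it are comaximal. The prime radicals occurring among these ideals are then totally ordered, and so lie in one maximal ideal $\fm$. By the first paragraph, $\fm$ contains every heavy ideal that contains $\fa$. Thus $\fa+sD$ is not heavy for $s\notin\fm$, and Lemma \ref{lemma:loc} gives $\varphi(B_\fm)\geq\varphi((B/\fa B)_\fm)=\varphi(B/\fa B)>0$.
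\end{proof}

\begin{teor}\label{teor:sum}
Let $D$ be a Pr\"ufer domain in which every ideal has finitely many minimal primes, for instance a valuation domain. Every length function on $A=D[x_1,\ldots,x_n]$ has the form
\[
\ell=\sigma_\ell+\sum_{P\in\Spec(A)}a_P\,\length_P+\sum_{P\text{ valuative}}b_P\,L_P,
\]
with $a_P,b_P\in[0,\infty)$. The coefficients are unique if we omit the summands that vanish on all $\ell$-finite modules.
\end{teor}
\begin{proof}
Let $\varphi$ be a nonzero finite length function on a quotient $B$ of $A$. By Lemmas \ref{lemma:minprimes} and \ref{lemma:piece}, some piece $(B/\fa)_S$ is a chain ring of positive length. By Lemma \ref{lemma:chain}(b), the function $\psi(N):=\varphi(N_S)$ on $B/\fa$ spans an extreme ray, so $\psi^e$ is irreducible. On $B$-modules we have $\psi^e\leq\varphi$, and $\psi^e(B)>0$. By Proposition \ref{prop:extreme}, the hypothesis of Proposition \ref{prop:atomic} holds. The result now follows from Theorem \ref{teor:list}.
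\end{proof}

\begin{oss}
Both theorems pass to any finitely generated $D$-algebra $A/\fa$. Indeed, extension by chains commutes with restriction to $A/\fa$-modules. By Proposition \ref{prop:extreme}, the irreducible length functions on $A/\fa$ are therefore the nonzero restrictions of those on $A$. The hypothesis of Proposition \ref{prop:atomic} is inherited by quotient rings.
\end{oss}

\section{Gibbs measures}\label{sect:gibbs}
In the previous section a prime was the center of at most two irreducible length functions, up to scalars. We now show that in general there is no restriction of this kind.

Let $k$ be a field and $G$ a countable graph in which each vertex has finitely many neighbors. We identify sets of vertices with induced subgraphs, and write $\partial S$ for the set of neighbors of the vertices in $S$. A set is \emph{independent} if no two of its vertices are adjacent. Put
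\[
k[G]:=k[x_v\mid v\in G]/(x_v^2,\ x_vx_w\mid v\in G,\ w\in\partial\{v\}).
\]
This is a zero-dimensional local ring. The monomials $x_S$, for $S$ finite and independent, form a $k$-basis of it. For $\Lambda\subseteq G$, the ring $k[\Lambda]$ is both a subring and a quotient of $k[G]$; we regard it as a $k[G]$-module through the quotient map.

The independent sets $\omega\subseteq G$ form a compact subspace of $\{0,1\}^G$. For finite $\Lambda$, set $\Lambda(\omega):=\Lambda\setminus\partial(\omega\setminus\Lambda)$. A probability measure $\nu$ on this space is a \emph{Gibbs measure} if, for each finite $\Lambda$, the conditional distribution of $\omega\cap\Lambda$ given $\omega\setminus\Lambda$ is uniform on the independent subsets of $\Lambda(\omega)$. This is the hard-core model at activity $1$; see \cite{Ge} for the general theory. We give measures the weak topology, and normalized length functions the topology of pointwise convergence on finitely presented modules.

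\begin{teor}\label{teor:gibbs}
The equations
\[
\ell(k[G\setminus T])=\nu\{\omega\mid\omega\cap T=\emptyset\}\qquad(T\subseteq G\text{ finite})
\]
define an affine homeomorphism between the normalized length functions $\ell$ on $k[G]$ and the Gibbs measures $\nu$ of $G$.
\end{teor}
\begin{proof}
Let $\ell$ be normalized. For $\Lambda$ finite and $S\subseteq\Lambda$ independent, set
\begin{equation}\label{eq:cyl}
\nu\{\omega\cap\Lambda=S\}:=\ell\bigl(k[G\setminus(\Lambda\cup\partial S)]\bigr).
\end{equation}
These values are consistent as $\Lambda$ grows, because for $w\notin T$ there is an exact sequence
\[
0\to k[G\setminus(T\cup\{w\}\cup\partial\{w\})]\xrightarrow{x_w}k[G\setminus T]\to k[G\setminus(T\cup\{w\})]\to0.
\]
So they define a probability measure. If $\Lambda'\supseteq\Lambda\cup\partial\Lambda$ is finite and $S\subseteq\Lambda'$ is independent, then $\Lambda'\cup\partial S$ depends only on $S\setminus\Lambda$. Hence $\nu$ is a Gibbs measure, and it depends continuously and affinely on $\ell$.

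We next recover $\ell$ from $\nu$. A finitely presented module has the form $M=M_0\otimes_{k[\Lambda]}k[G]$, with $\Lambda$ finite and $M_0$ finitely generated over $k[\Lambda]$. Let $\Delta:=\partial\Lambda\setminus\Lambda$. We have
\[
k[G]=\bigoplus_Sx_S\,k[G\setminus(\Delta\cup\partial S)],
\]
where $S$ runs over the independent subsets of $\Delta$. Ordering these by cardinality gives a filtration of $k[G]$ by ideals that splits over $k[\Lambda]$. Its factors are $k[\Lambda\setminus\partial S]\otimes_kk[G\setminus(\Lambda\cup\Delta\cup\partial S)]$. Tensoring with $M_0$, and taking a composition series of the first tensor factor, we obtain
\[
\ell(M)=\sum_S\dim_k\bigl(M_0\otimes_{k[\Lambda]}k[\Lambda\setminus\partial S]\bigr)\cdot\nu\{\omega\cap(\Lambda\cup\Delta)=S\}.
\]
A finite length function is determined by its values on finitely presented modules. Thus $\ell\mapsto\nu$ is injective, with continuous inverse.

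For surjectivity, we first make an observation. If $\Lambda_0$ is finite, then $k[G]$ is the direct sum of the $k[\Lambda_0]$-modules $x_Sk[\Lambda_0]\simeq k[\Lambda_0\setminus\partial S]$, for $S\subseteq G\setminus\Lambda_0$ finite and independent. The kernel of a matrix with entries in $k[\Lambda_0]$ decomposes accordingly. Since $\Lambda_0\setminus\partial S$ depends only on $S\cap\partial\Lambda_0$, this kernel is generated over $k[G]$ by its finitely many components with $S\subseteq\partial\Lambda_0$. So $k[G]$ is coherent.

A finitely presented $M$ thus admits an exact sequence $F_2\to F_1\to F_0\to M\to0$ with $F_i$ free of finite rank, and the two matrices have entries in some such $k[\Lambda_0]$. If $\Lambda\supseteq\Lambda_0\cup\partial\Lambda_0$, then $\Lambda(\omega)\supseteq\Lambda_0$ for all $\omega$, and $k[\Lambda(\omega)]$ is a direct summand of $k[G]$ over $k[\Lambda_0]$. Therefore
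\begin{equation}\label{eq:tor}
\Tor_1^{k[G]}(M,k[\Lambda(\omega)])=0\quad\text{for all large }\Lambda\text{ and all }\omega.
\end{equation}

Now let $\nu$ be a Gibbs measure, and let $\Lambda_1\subseteq\Lambda_2\subseteq\cdots$ be finite sets exhausting $G$. For $M$ finitely presented, the numbers
\[
\int\frac{\dim_k(M\otimes_{k[G]}k[\Lambda_n(\omega)])}{\dim_kk[\Lambda_n(\omega)]}\,d\nu(\omega)
\]
are bounded by the number of generators of $M$. Let $\ell(M)$ be their limit along a fixed nonprincipal ultrafilter. By \eqref{eq:tor}, $\ell$ is additive on finitely presented modules. By coherence and Lemma \ref{lemma:criterion}, it extends to a normalized length function. For $M=k[G\setminus T]$ and $T\subseteq\Lambda_n$, the integrand is the conditional probability that $\omega\cap T=\emptyset$ given $\omega\setminus\Lambda_n$. So the equations in the statement hold. They determine a measure by inclusion--exclusion, and hence $\nu$ is the measure attached to $\ell$ by \eqref{eq:cyl}.
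\end{proof}

The next proof adapts the usual realization of simplices by Bratteli diagrams (compare \cite{Go}). We use the theorem of Lazar and Lindenstrauss \cite{LL} that every metrizable Choquet simplex is the inverse limit of a sequence of finite-dimensional simplices under affine maps.

\begin{prop}\label{prop:realize}
Every metrizable Choquet simplex $K$ is affinely homeomorphic to the set of Gibbs measures of some graph $G$ as above.
\end{prop}
\begin{proof}
Write $K$ as the inverse limit of the sets of probability vectors on finite sets $V_n$, $n\geq0$, under stochastic matrices $p_n(u\mid v)$, with $u\in V_{n-1}$ and $v\in V_n$.

The graph $G$ is a union of finite layers. For $n\geq1$, the $n$-th layer has $m_n(u,v)$ vertices of \emph{type} $(u,v)\in V_{n-1}\times V_n$; these numbers will be chosen below. Any two vertices in the same layer are adjacent. A vertex of type $(u,v)$ in layer $n$ is adjacent to one of type $(u',v')$ in layer $n+1$ when $v\neq u'$. There are no other edges.

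Let $\Lambda_n$ be the union of the first $n$ layers. If $\omega$ has a vertex in layer $n+1$, let $s_n(\omega)\in V_n$ be the first coordinate of its type; otherwise let $s_n(\omega):=*$. The set $\Lambda_n(\omega)$ depends only on $s=s_n(\omega)$: it is $\Lambda_n$ if $s=*$, and otherwise it arises from $\Lambda_n$ by deleting the vertices of layer $n$ whose second coordinate is not $s$. For $s\in V_n\cup\{*\}$, let $Z_n(s)$ be the number of independent subsets of the set so described. Then $Z_0=1$ and, for $v\in V_n$,
\[
Z_n(*)\geq Z_n(v)=Z_{n-1}(*)+\sum_um_n(u,v)Z_{n-1}(u).
\]
Under the uniform distribution on these $Z_n(s)$ sets, $s_{n-1}$ has a law $q_n(\cdot\mid s)$ satisfying
\[
q_n(u\mid v)=\frac{m_n(u,v)Z_{n-1}(u)}{Z_n(v)},\qquad q_n(*\mid s)=\frac{Z_{n-1}(*)}{Z_n(s)},
\]
and, given $s_{n-1}$, the trace on $\Lambda_{n-1}$ is again uniform.

It follows that the laws $y_n$ of $s_n$ under a Gibbs measure determine that measure and satisfy $y_{n-1}=q_ny_n$. Conversely, such a sequence yields consistent mixtures of uniform distributions on the $\Lambda_n$, and hence a Gibbs measure. So the set of Gibbs measures is affinely homeomorphic to the inverse limit of the $q_n$.

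Choose inductively $m_n(u,v):=\lceil t_n\,p_n(u\mid v)/Z_{n-1}(u)\rceil$. As $t_n\to\infty$ we have $q_n(u\mid v)\to p_n(u\mid v)$ and $q_n(*\mid s)\to0$. Extend $p_n$ to the state $*$ by setting $p_n(*\mid s):=0$ and letting $p_n(\cdot\mid*)$ be $q_n(\cdot\mid*)$ conditioned on $V_{n-1}$. This leaves the inverse limit equal to $K$. For $t_n$ large enough, $\|p_n-q_n\|\leq2^{-n}$ in the operator norm attached to the $\ell^1$ norm.

Stochastic matrices are contractions for this norm. If $(y_n)$ lies in the inverse limit of the $q_n$, the limits $y'_n:=\lim_mp_{n+1}\cdots p_my_m$ therefore exist, uniformly in $(y_n)$. They define a point of $K$ with $\|y'_n-y_n\|\leq2^{-n}$. Exchanging $p$ and $q$ gives a continuous affine map in the other direction. The two maps are mutually inverse, since two points of one inverse limit whose coordinates become arbitrarily close are equal.
\end{proof}

For $z,z'\in\{0,1\}^{\mathbb{N}}$, indexed by $n\geq1$, write $z\sim z'$ if $\sum_{z_n\neq z'_n}1/n<\infty$. By Hjorth's turbulence theorem \cite[Chapter 3]{Hj}, this relation is not \emph{classifiable by countable structures}: no Borel map $z\mapsto\mathfrak{M}_z$ to countable structures in a countable language has the property that $\mathfrak{M}_z\simeq\mathfrak{M}_{z'}$ exactly when $z\sim z'$.

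\begin{teor}\label{teor:wild}
Let $R$ be a ring having $k[x_1,x_2,\ldots]/(x_1^2,x_2^2,\ldots)$ as a quotient, for some field $k$.
\begin{enumerate}[(a)]
\item Every metrizable Choquet simplex is affinely homeomorphic to the set of normalized length functions on a local quotient of $R$.
\item For each $z\in\{0,1\}^{\mathbb{N}}$ there is an ideal $I_z$ such that exactly one irreducible length function $\lambda_z$ satisfies $\lambda_z(R/I_z)=1$. Membership of a given element in $I_z$ depends on finitely many coordinates of $z$, all the $\lambda_z$ have the same center, and $\lambda_z$ is proportional to $\lambda_{z'}$ if and only if $z\sim z'$.
\end{enumerate}
In particular, the irreducible length functions on $R$, up to proportionality, are not classifiable by countable structures.
\end{teor}
\begin{proof}
Every $k[G]$ is a quotient of $R$, so (a) follows from Theorem \ref{teor:gibbs} and Proposition \ref{prop:realize}.

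For (b), let $G$ be the disjoint union of complete graphs on $1,2,3,\ldots$ vertices, with one vertex marked in each. Obtain $G_z$ by deleting the $n$-th marked vertex whenever $z_n=0$, and let $I_z$ be the kernel of $R\to k[G]\to k[G_z]$. Since the components of $G_z$ are finite, its only Gibbs measure is the product of their uniform distributions. Thus $k[G_z]$ has a unique normalized length function $\varphi_z$, and $X_{R/I_z}$ consists of $\lambda_z:=\varphi_z^e$. Its center is the unique prime containing $I_z$, which does not depend on $z$.

Let $y$ be the pointwise minimum of $z$ and $z'$, so that $I_y=I_z+I_{z'}$. Theorem \ref{teor:gibbs} and upper continuity give
\[
\lambda_z(R/I_y)=\prod_{z_n>z'_n}\frac{n}{n+1},\qquad\lambda_{z'}(R/I_y)=\prod_{z'_n>z_n}\frac{n}{n+1}.
\]
Both products are positive exactly when $z\sim z'$. In that case $\lambda_z$ and $\lambda_{z'}$ are both multiples of $\lambda_y$.

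Conversely, suppose that they are proportional. Then $\lambda_z(R/I_{z'})>0$, so by the definition of $\varphi_z^e$ some subquotient of $R/I_{z'}$ is killed by $I_z$ and is not $\lambda_z$-null. It is an $R/I_y$-module, and hence $\lambda_z(R/I_y)>0$. By symmetry the second product is positive too.
\end{proof}

Thus no invariant that is Borel in $z$, and whose values are real numbers, sequences of real numbers, or isomorphism classes of countable groups or rings, can distinguish the $\lambda_z$ up to proportionality. We close with two examples. The first shows that this already happens for small domains.

\begin{ex}
Let $D:=\mathbb{Z}[2\sqrt{p}\mid p\text{ an odd prime}]$, a countable domain of dimension one. By the linear independence of square roots, $D\simeq\mathbb{Z}[x_p\mid p]/(x_p^2-4p)$. Hence $D/2D\simeq\mathbb{F}_2[x_p\mid p]/(x_p^2)$, and Theorem \ref{teor:wild} applies. By contrast, the integral closure of $D$ is a countable Pr\"ufer domain, so its length functions are described by Theorems \ref{teor:main} and \ref{teor:list}.

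Theorem \ref{teor:wild} also applies to $k[xy,xy^2,xy^4,xy^8,\ldots]\subseteq k[x,y]$. In a product of $d$ generators, the exponent of $x$ is $d$, and the exponent of $y$ has $d$ nonzero binary digits exactly when no generator is repeated. The squarefree products therefore remain linearly independent modulo the squares of the generators.
\end{ex}

The second is a ring of cardinality $2^{\aleph_0}$ with a normalized length function that is not an integral of irreducible, or even of local, length functions.

\begin{ex}\label{ex:unc}
Let $k$ be finite, let $G$ be the graph in the proof of Theorem \ref{teor:wild}(b), and let $\varphi$ be the normalized length function on the countable ring $B:=k[G]$. Let $\mathfrak{b}_n\subseteq B$ be generated by the variables of the $n$-th component. Then $\mathfrak{b}_n^2=0$, and these variables form a basis of $\mathfrak{b}_n$ over $B/\mathfrak{b}_n$. Let $R$ be the ring of measurable functions $[0,1]\to B$, modulo equality almost everywhere.

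For a finitely generated $U\subseteq R^n$, let $U(t)\subseteq B^n$ be generated by the values at $t$ of its generators, and put
\[
\ell(U):=\int_0^1\varphi(U(t))\,dt.
\]
If $H\subseteq R^n\oplus R^m$ is finitely generated, then $[0,1]$ splits into countably many measurable parts on which its generators are constant. On such a part, an element of $H(t)\cap B^m$, extended by zero, belongs to $H\cap R^m$. So the supremum of $\ell$ over the finitely generated submodules of $H\cap R^m$ is $\int\varphi(H(t)\cap B^m)\,dt$. The same holds for $H\cap R^n$, and \eqref{eq:proj} follows by integration. By Lemma \ref{lemma:criterion}, $\ell$ defines a normalized length function on $R$.

Let $P$ be any prime of $R$. By repeated bisection we find intervals $[0,1]=E_1\supseteq E_2\supseteq\cdots$, with lengths tending to $0$, whose characteristic functions are not in $P$ and hence become $1$ in $R_P$. Let
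\[
\fa:=\{f\in R\mid f(t)\in\mathfrak{b}_n\text{ almost everywhere on }E_n\setminus E_{n+1},\text{ for all }n\}.
\]
Then $\fa^2=0$. For $i\leq r$, let $f_i\in\fa$ vanish outside $E_r$ and be equal, on $E_n\setminus E_{n+1}$ with $n\geq r$, to the $i$-th variable of the $n$-th component. In $R_P$, the elements $f_1,\ldots,f_r$ generate a direct sum of $r$ copies of $R_P/\fa R_P$. As $r$ is arbitrary, any finite length function on $R_P$ vanishes on $R_P/\fa R_P$. Since $\fa^2=0$, it is zero.

Therefore every length function $\psi$ with $\psi=\psi\otimes R_P$ for some prime $P$ has $\psi(R)\in\{0,\infty\}$. The same is then true of any sum or integral of such functions, even after adding a singular one, whereas $\ell(R)=1$. In particular $X_R$ is empty by Theorem \ref{teor:center}, and Theorem \ref{teor:main} fails for $R$.
\end{ex}

\end{document}
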